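\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf An elementary energy proof of the stability of an incompressible
plasma-vacuum interface with displacement current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a planar interface between an ideal incompressible plasma and a
vacuum governed by the full Maxwell equations. Morando, Secchi, Trakhinin and
Trebeschi proved an a priori estimate for the linearized problem under the sharp
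stability condition on the vacuum electric field. Their proof rests on a
degenerate Kreiss-type symmetrizer. We show that the same condition makes the
basic energy of the problem positive definite, by a one-line trace inequality for
divergence-free fields. This gives a short, self-contained proof of their
theorem. It also removes the loss of three derivatives in the estimate of the
interior unknowns.
\end{abstract}

\section{Introduction}
\label{s1}

An interface separating a plasma from a vacuum is a basic model of magnetic
confinement. In the classical formulation \cite{BFKK} the displacement current is
dropped, so that the vacuum magnetic field solves a div-curl system and the
electric field does not affect the motion. If the magnetic fields on the two sides
of the interface are not collinear, this problem is locally well posed, both for
compressible \cite{ST} and for incompressible \cite{SWZ} magnetohydrodynamics
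(MHD).

When the displacement current is kept, a strong vacuum electric field can destroy
well-posedness. Trakhinin \cite{T12} found this effect in the relativistic
setting. There, and in the nonrelativistic works \cite{CDS,MT}, energy estimates
were obtained for weak enough electric fields by means of a secondary
symmetrization of the Maxwell equations. For an incompressible plasma, Trakhinin
\cite{T18} located the exact threshold of instability by normal mode analysis (see
\eqref{stab} below).

Morando, Secchi, Trakhinin and Trebeschi \cite{MSTT} then proved an a priori
estimate for the constant coefficient linearized problem everywhere below this
threshold. They start from an energy identity containing one boundary term of
indefinite sign, the product of the front $\varphi$ and the normal electric field
$\cE_1$. To control it they derive an evolution equation for $\varphi$ and an
elliptic-hyperbolic problem for the total pressures. They treat the latter by a
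degenerate Kreiss-type symmetrizer, using the information on the roots of the
Lopatinski determinant from \cite{T18}.

Here we show that the energy identity alone suffices. At a tangential frequency of
length $\eta$, a divergence-free field $u$ in a half-space satisfies
$|u_1(0)|^2\le\eta\|u\|^2$. For the two magnetic fields this bounds
$\eta|\varphi|^2$ by the magnetic energy, and for the electric field it bounds
$\eta^{-1}|\cE_1(0)|^2$ by the electric energy. The powers of $\eta$ cancel in the
product, and the constant that remains is less than one exactly below the
threshold of \cite{T18}. Hence the boundary term can be absorbed. No equation for
the pressures, Lopatinski determinant or symbolic symmetrizer is needed.

The energy identity is the one of \cite[Section 5]{MSTT}, which goes back to
\cite{T12,CDS,MT}; we give a short derivation in vector form. The idea of
absorbing its boundary term with the help of the divergence and boundary
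constraints is also known. It leads to the sufficient stability conditions of
\cite{T12,MT}. Closest to our argument is the recent work of Secchi, Trakhinin and
Wang \cite{STW} on relativistic interfaces with variable coefficients. In the
estimate of tangential derivatives, they express the gradient of the front through
the normal magnetic fields, pass to volume integrals, and absorb these under a
quantitative condition on the basic state. Our contribution is the observation
that, for the problem of \cite{MSTT}, absorption works already at the $L^2$ level
and in the whole range \eqref{stab}. No result of these papers is used in the
proof.

Sections \ref{s2} and \ref{s3} recall the nonlinear problem and its
linearization, and Section \ref{s4} states the result. In Section \ref{s5} we take
Fourier transforms and derive the energy identity. In Section \ref{s6} we estimate
the front by the interior unknowns and close the $L^2$ estimate. Normal
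derivatives and traces are recovered in Section \ref{s7}.

\section{The nonlinear problem}
\label{s2}

Write $x'=(x_2,x_3)$. The plasma fills the region $x_1>\varphi(t,x')$, where its
velocity $v$, magnetic field $H$ and total pressure $q$ obey
\[
\dv v=0,\qquad (\partial_t+v\cdot\nabla)v-(H\cdot\nabla)H+\nabla q=0,\qquad
(\partial_t+v\cdot\nabla)H-(H\cdot\nabla)v=0 .
\]
In the vacuum region $x_1<\varphi(t,x')$ the magnetic and electric fields obey
\[
\eps\partial_t\cH+\nabla\times\cE=0,\qquad \eps\partial_t\cE-\nabla\times\cH=0,
\]
where $1/\eps$ is the dimensionless speed of light. With
$N=(1,-\partial_2\varphi,-\partial_3\varphi)$, the interface conditions are
\[
\partial_t\varphi=v\cdot N,\qquad q=\tfrac12(|\cH|^2-|\cE|^2),\qquad
N\times\cE=\eps\,\partial_t\varphi\,\cH,\qquad H\cdot N=0.
\]
The fields $H$, $\cH$, $\cE$ are divergence-free if they are so initially. We put
$U=(v,H)$ and $V=(\cH,\cE)$.

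\section{Linearized problem}
\label{s3}

The reference solution has the interface $x_1=0$ and the constant fields
\begin{equation}\label{state}
\hat v=(0,\hat v_2,\hat v_3),\quad \widehat H=(0,\widehat H_2,\widehat H_3),\quad
\hH=(0,\hH_2,\hH_3),\quad \hE=(\hE_1,0,0).
\end{equation}
Let $\Omega^\pm=\{t\in\R,\ \pm x_1>0,\ x'\in\R^2\}$, let $\omega\cong\R^3$ be their
common boundary, and set $L=\partial_t+\hat v\cdot\nabla$ and
$K=\widehat H\cdot\nabla$. The problem for the perturbations to which the main
theorem of \cite{MSTT} refers is
\begin{alignat}{2}
&\dv v=0,\qquad Lv-KH+\nabla q=f_1,\qquad LH-Kv=f_2
 &\quad&\text{in }\Omega^+,\label{pl}\\
&\eps\partial_t\cH+\nabla\times\cE=0,\qquad \eps\partial_t\cE-\nabla\times\cH=0
 &&\text{in }\Omega^-,\label{vac}
\end{alignat}
\begin{equation}\label{bc}
\left\{
\begin{aligned}
&L\varphi=v_1,&\quad &q=\hH_2\cH_2+\hH_3\cH_3-\hE_1\cE_1,\\
&\cE_2=\eps\hH_3\partial_t\varphi-\hE_1\partial_2\varphi,&
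&\cE_3=-\eps\hH_2\partial_t\varphi-\hE_1\partial_3\varphi
\end{aligned}
\right.\qquad\text{on }\omega,
\end{equation}
\begin{equation}\label{past}
(U,V,\varphi)=0\qquad\text{for }t<0,
\end{equation}
with a source term $f=(f_1,f_2)$ vanishing for $t<0$. In \cite{MSTT} the domain
$\Omega^-$ is reflected onto $\Omega^+$; this changes none of the norms below. The
equations are understood in the sense of distributions, and the traces in
\eqref{bc} are discussed in Section \ref{s5}.

By \eqref{vac}, $\dv\cH$ and $\dv\cE$ do not depend on $t$. So \eqref{past} gives
\begin{equation}\label{div}
\dv\cH=\dv\cE=0\qquad\text{in }\Omega^-.
\end{equation}
We impose no constraint on $H$ or on $f_2$.

\section{Main result}
\label{s4}

For $\gamma\ge1$ and $D=\Omega^\pm$ or $D=\omega$, the space
$H^m_\gamma(D)=e^{\gamma t}H^m(D)$ carries the norm
\[
\|u\|^2_{H^m_\gamma(D)}=\sum_{|\alpha|\le m}\gamma^{2(m-|\alpha|)}
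\|\partial^\alpha(e^{-\gamma t}u)\|^2_{L^2(D)},
\]
and $L^2_\gamma=H^0_\gamma$. When the domain is omitted, it is $\Omega^+$ for $U$
and $f$, and $\Omega^-$ for $V$. The stability condition of \cite{T18} is
\begin{equation}\label{stab}
\hE_1^{\,2}<\lambda:=\frac{|\widehat H|^2+|\hH|^2-
\sqrt{\big(|\widehat H|^2+|\hH|^2\big)^2-4|\widehat H\times\hH|^2}}{2}.
\end{equation}
The following is the main theorem of \cite{MSTT}.

\begin{theorem}\label{t1}
Let the state \eqref{state} satisfy \eqref{stab}. There are $\eps_*>0$ and $C>0$
such that, whenever $0<\eps<\eps_*$, $\gamma\ge1$ and $f\in H^3_\gamma$, every
solution of \eqref{pl}--\eqref{past} with $(U,V)\in L^2_\gamma$ and
$\varphi\in H^1_\gamma(\omega)$ satisfies
\[
\|(U,V)\|^2_{L^2_\gamma}+\|(U,\cH_1,\cE_2,\cE_3)|_\omega\|^2_{L^2_\gamma(\omega)}
+\|\varphi\|^2_{H^1_\gamma(\omega)}\le\frac{C}{\gamma^4}\|f\|^2_{H^3_\gamma}.
\]
\end{theorem}

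\begin{remark}
If the inequality in \eqref{stab} is strictly reversed, the problem is ill posed
for small $\eps$ \cite{T18}. Thus $\lambda$ cannot be replaced by a larger number.
\end{remark}

We prove a stronger statement, with an explicit $\eps_*$.

\begin{theorem}\label{t2}
Assume \eqref{stab}, and choose $\eps_*\in(0,1]$ so that
\begin{equation}\label{eps}
\eps_*|\hat v|\Big(1+\frac{|\hH|}{\sqrt\lambda}\Big)\le
\kappa:=\frac12\Big(1-\frac{|\hE_1|}{\sqrt\lambda}\Big).
\end{equation}
Let $0<\eps<\eps_*$, $\gamma\ge1$ and $f\in L^2_\gamma$. Then every solution of
\eqref{pl}--\eqref{past} with $(U,V)\in L^2_\gamma$ and
$\varphi\in H^1_\gamma(\omega)$ satisfies
\begin{equation}\label{est0}
\|(U,V)\|_{L^2_\gamma}\le\frac{3}{\kappa\gamma}\|f\|_{L^2_\gamma}.
\end{equation}
If $f\in H^1_\gamma$, then $(U,V)\in H^1_\gamma$ and
\begin{equation}\label{est1}
\frac1\gamma\|(U,V)\|^2_{H^1_\gamma}+\|(U,V)|_\omega\|^2_{L^2_\gamma(\omega)}
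+\|\varphi\|^2_{H^1_\gamma(\omega)}\le\frac{C}{\gamma^3}\|f\|^2_{H^1_\gamma}.
\end{equation}
Here and below $C$ depends only on the state \eqref{state}.
\end{theorem}

Since $\gamma\|u\|_{H^m_\gamma}\le\|u\|_{H^{m+1}_\gamma}$ and $\gamma\ge1$, estimate
\eqref{est1} implies Theorem \ref{t1}, even with $\gamma^{-7}$ in place of
$\gamma^{-4}$.

\section{Energy identity for the Fourier transforms}
\label{s5}

\subsection{The transformed problem}

Let $\tilde u$ be the unitary Fourier transform of $e^{-\gamma t}u$ in $(t,x')$,
with dual variables $(\delta,\eta')$, $\eta'=(\eta_2,\eta_3)$. Put
\[
\tau=\gamma+i\delta,\quad \eta=|\eta'|,\quad
\ell=\tau+i(\hat v_2\eta_2+\hat v_3\eta_3),\quad
w_+=\widehat H_2\eta_2+\widehat H_3\eta_3,\quad w_-=\hH_2\eta_2+\hH_3\eta_3 .
\]
Note that $\re\ell=\gamma$.

We first check that the problem can be transformed at the given regularity.
Suppose that $e^{-\gamma t}u$ and its $x_1$-derivative lie in
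$L^2(\R_\pm;H^{-2}(\omega))$. Then $u$ has a trace on $\omega$. By the theorems of
Plancherel and Fubini, $\tilde u\in H^1(\R_\pm)$ for almost every $(\delta,\eta')$,
and the transform commutes with $\partial_1$ and with the trace. This applies to
$v_1$ and $V$, because $\dv v=0$, \eqref{vac} and \eqref{div} express their normal
derivatives through derivatives in $(t,x')$.

For the pressure we only know from \eqref{pl} that $P=\nabla q$ satisfies
$e^{-\gamma t}P\in L^2(\R_+;H^{-1}(\omega))$. This bound on $\partial_1q$ defines
$q|_\omega$ as a distribution. The previous paragraph applies to $P'=(P_2,P_3)$,
since $\partial_1P_j=\partial_jP_1$. For $\eta\ne0$ we \emph{define}
$\tilde q=-i\eta^{-2}\eta'\cdot\widetilde P'\in H^1(\R_+)$. Then $\nabla\times P=0$
gives $\widetilde P=(\partial_1\tilde q,i\eta'\tilde q)$. Differentiating the
condition for $q$ in \eqref{bc} with respect to $x'$, we see that $\tilde q(0)$
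satisfies the transformed condition.

From now on we fix a frequency with $\eta\ne0$ outside a null set, omit tildes, and
write $\nabla=(\partial_1,i\eta_2,i\eta_3)$. The symbols
$\langle a,b\rangle=\int a\cdot\bar b\,dx_1$ and $\|\cdot\|$ refer to $L^2(\R_+)$
for plasma quantities and to $L^2(\R_-)$ for vacuum quantities. We have
$U\in L^2(\R_+)$, $v_1,q\in H^1(\R_+)$, $V\in H^1(\R_-)$, $\varphi\in\mathbb C$, and
\begin{alignat}{2}
&\dv v=0,\qquad \ell v-iw_+H+\nabla q=f_1,\qquad \ell H-iw_+v=f_2,
 &\quad&x_1>0,\label{Fpl}\\
&\nabla\times\cE=-\eps\tau\cH,\qquad \nabla\times\cH=\eps\tau\cE,\qquad
 \dv\cH=\dv\cE=0,&&x_1<0,\label{Fvac}
\end{alignat}
\begin{equation}\label{Fbc}
\left\{
\begin{aligned}
&v_1=\ell\varphi,&\quad &q=\hH_2\cH_2+\hH_3\cH_3-\hE_1\cE_1,\\
&\cE_2=(\eps\tau\hH_3-i\eta_2\hE_1)\varphi,&
&\cE_3=-(\eps\tau\hH_2+i\eta_3\hE_1)\varphi,
\end{aligned}
\right.\qquad x_1=0.
\end{equation}
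At $x_1=0$ the first scalar equation in \eqref{Fvac} reads
$\eps\tau\cH_1=i\eta_3\cE_2-i\eta_2\cE_3=i\eps\tau w_-\varphi$. Thus
\begin{equation}\label{H1}
\cH_1(0)=iw_-\varphi .
\end{equation}

\subsection{Secondary symmetrization}

As in \cite{MT,MSTT}, let $\nu=\eps\hat v$ and
$\mu=\hE_1+\nu_2\hH_3-\nu_3\hH_2$.

\begin{proposition}\label{p1}
We have
\begin{equation}\label{energy}
\gamma\Big(\|U\|^2+\|V\|^2+2\re\langle\nu\times\cH,\cE\rangle
+2\mu\re\big(\varphi\,\overline{\cE_1(0)}\big)\Big)=\re\langle f,U\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Take the scalar products of the last two equations in \eqref{Fpl} with $v$ and
$H$, and add. The terms containing $w_+$ have a purely imaginary sum, and
$\langle\nabla q,v\rangle=-(q\bar v_1)(0)$ because $\dv v=0$. Hence
\begin{equation}\label{e+}
\gamma\|U\|^2-\re(q\bar v_1)(0)=\re\langle f,U\rangle .
\end{equation}

In the vacuum we use the fields seen, to first order, by an observer moving with
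the plasma:
\[
h=\cH-\nu\times\cE,\qquad e=\cE+\nu\times\cH .
\]
Since $\nabla\times(\nu\times u)=-(\nu\cdot\nabla)u=-\eps(\ell-\tau)u$ when
$\dv u=0$, system \eqref{Fvac} gives
\begin{equation}\label{he}
\nabla\times e=-\eps\ell\cH,\qquad \nabla\times h=\eps\ell\cE .
\end{equation}
Insert this in Green's formula
$\langle\nabla\times e,h\rangle-\langle e,\nabla\times h\rangle
=(e_2\bar h_3-e_3\bar h_2)(0)$. With $m=\langle\nu\times\cH,\cE\rangle$ we have
$\langle\cH,h\rangle=\|\cH\|^2+m$ and $\langle e,\cE\rangle=\|\cE\|^2+m$. As
$\ell+\bar\ell=2\gamma$, the real part is
\begin{equation}\label{e-}
\gamma\big(\|V\|^2+2\re m\big)+\eps^{-1}\re(e_2\bar h_3-e_3\bar h_2)(0)=0 .
\end{equation}

It remains to compute the boundary term. We have
$(e_2,e_3)=(\cE_2+\nu_3\cH_1,\cE_3-\nu_2\cH_1)$ and
$(h_2,h_3)=(\cH_2-\nu_3\cE_1,\cH_3+\nu_2\cE_1)$. So \eqref{Fbc} and \eqref{H1} give,
at $x_1=0$,
\[
e_2=(\eps\ell\hH_3-i\eta_2\mu)\varphi,\qquad
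e_3=-(\eps\ell\hH_2+i\eta_3\mu)\varphi,\qquad
\hH_2h_2+\hH_3h_3=q+\mu\cE_1 .
\]
Also $i\eta_2h_3-i\eta_3h_2=\eps\ell\cE_1$ by \eqref{he}. Therefore, at $x_1=0$,
\[
e_2\bar h_3-e_3\bar h_2
=\eps\ell\varphi\,\overline{(q+\mu\cE_1)}+\mu\varphi\,\overline{\eps\ell\cE_1}
=\eps\big(v_1\bar q+2\gamma\mu\varphi\overline{\cE_1}\big).
\]
When \eqref{e+} and \eqref{e-} are added, the pressure cancels and we obtain
\eqref{energy}.
\end{proof}

\section{Estimate of the front and positivity of the energy}
\label{s6}

The next lemma is the classical bound for the normal trace of a divergence-free
field, with its best constant. Equality holds for $u=\nabla e^{-\eta|x_1|}$.

\begin{lemma}\label{l1}
If $u\in L^2(\R_\pm;\mathbb C^3)$ and $\dv u=0$, then $|u_1(0)|^2\le\eta\|u\|^2$.
\end{lemma}

\begin{proof}
With $u'=(u_2,u_3)$ we have $\partial_1u_1=-i\eta'\cdot u'$. Hence
\[
|u_1(0)|^2\le2\|u_1\|\,\|\partial_1u_1\|\le2\eta\|u_1\|\,\|u'\|\le\eta\|u\|^2 .
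\qedhere
\]
\end{proof}

The matrix of the quadratic form $\eta'\mapsto w_+^2+w_-^2$ has trace
$|\widehat H|^2+|\hH|^2$ and determinant $|\widehat H\times\hH|^2$. Its least
eigenvalue is therefore the number $\lambda$ in \eqref{stab}, and
$w_+^2+w_-^2\ge\lambda\eta^2$.

By \eqref{Fpl} and \eqref{Fbc}, the field $H-f_2/\ell=(iw_+/\ell)v$ is
divergence-free and has normal trace $iw_+\varphi$. Apply Lemma \ref{l1} to this
field and to $\cH$, whose normal trace is \eqref{H1}:
\[
\lambda\eta^2|\varphi|^2\le(w_+^2+w_-^2)|\varphi|^2
\le\eta\big(\|H-f_2/\ell\|^2+\|\cH\|^2\big).
\]
Since $|\ell|\ge\gamma$, we obtain the estimate of the front
\begin{equation}\label{front}
\sqrt{\lambda\eta}\,|\varphi|\le\|(H,\cH)\|+\gamma^{-1}\|f\| .
\end{equation}

Put $W=(U,V)$ and $\theta=|\mu|/\sqrt\lambda$. Lemma \ref{l1} also gives
$|\cE_1(0)|\le\sqrt\eta\,\|\cE\|$. Multiplying this by \eqref{front}, we find
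\[
2|\mu|\,|\varphi|\,|\cE_1(0)|
\le2\theta\|\cE\|\big(\|(H,\cH)\|+\gamma^{-1}\|f\|\big)
\le\theta\|W\|^2+2\theta\gamma^{-1}\|f\|\,\|W\| .
\]
Moreover, $2|\langle\nu\times\cH,\cE\rangle|\le|\nu|\,\|W\|^2$. So \eqref{energy}
yields
\[
\gamma(1-|\nu|-\theta)\|W\|^2\le(1+2\theta)\|f\|\,\|W\| .
\]
As $|\mu|\le|\hE_1|+|\nu||\hH|$, condition \eqref{eps} gives
$|\nu|+\theta\le|\hE_1|/\sqrt\lambda+\kappa=1-\kappa$, and $\kappa>0$ by
\eqref{stab}. Thus
\begin{equation}\label{W}
\|W\|\le\frac{3}{\kappa\gamma}\|f\| .
\end{equation}
Squaring and integrating over $(\delta,\eta')$ proves \eqref{est0}.

\section{Estimate of the normal derivatives and the traces}
\label{s7}

Now let the source term belong to $H^1_\gamma$, and put
\[
\Lambda^2=|\tau|^2+\eta^2,\qquad F^2=\Lambda^2\|f\|^2+\|\partial_1f\|^2 .
\]
The integral of $F^2$ over $(\delta,\eta')$ is the square of the $H^1_\gamma$ norm
of the source term.

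As usual for incompressible flows, we recover normal derivatives from the
divergence and the curl. For any field $u$,
\[
\partial_1u=\big(\dv u,\,(\nabla\times u)_3,\,-(\nabla\times u)_2\big)
+i\big(-\eta'\cdot u',\,\eta_2u_1,\,\eta_3u_1\big),
\]
so that $\|\partial_1u\|\le\|\dv u\|+\|\nabla\times u\|+\eta\|u\|$. By \eqref{Fvac}
and $\eps\le1$, this gives $\|\partial_1V\|\le C\Lambda\|V\|$. In the plasma,
\eqref{Fpl} implies
\[
\dv v=0,\qquad \ell\dv H=\dv f_2,\qquad
(\ell\mp iw_+)\,\nabla\times(v\pm H)=\nabla\times(f_1\pm f_2).
\]
The factors $\ell$ and $\ell\mp iw_+$ have real part $\gamma$. Hence the
divergences and curls of $v$ and $H$ lie in $L^2(\R_+)$, with norms at most
$CF/\gamma$. Together with \eqref{W} this gives
\begin{equation}\label{dW}
\Lambda^2\|W\|^2+\|\partial_1W\|^2\le C\gamma^{-2}F^2 .
\end{equation}
Since $\Lambda\ge\gamma$, it follows that
\begin{equation}\label{trW}
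|W(0)|^2\le2\|W\|\,\|\partial_1W\|\le C\gamma^{-3}F^2 .
\end{equation}

Finally, $\Lambda\le|\ell|+(1+|\hat v|)\eta$ and $\ell\varphi=v_1(0)$. By Lemma
\ref{l1} for $v$, \eqref{front}, \eqref{W} and $\gamma\eta\le\Lambda^2$,
\begin{equation}\label{phi}
\Lambda^2|\varphi|^2\le C\big(|v_1(0)|^2+\eta^2|\varphi|^2\big)
\le C\eta\gamma^{-2}\|f\|^2\le C\gamma^{-3}F^2 .
\end{equation}
Integrating \eqref{dW}--\eqref{phi} over $(\delta,\eta')$ and using Plancherel's
theorem, we obtain \eqref{est1}. Theorem \ref{t2}, and with it Theorem \ref{t1},
is proved. \qed

\end{document}
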